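\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Eab}{E_{\rm ab}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\begin{document}

\begin{center}
{\large\bf THE POSSIBLE TENSIONS OF STABLE NON-ABELIAN VORTICES}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
We determine which tensions can occur in classical renormalizable Higgs models where a simple gauge group is broken to its center $Z$ and all the vortices are stable. A function $T$ on $Z$ occurs if and only if $T(0)=0$, $T(-z)=T(z)$, and $T(x+y)<T(x)+T(y)$ for $x,y\neq0$. Each such function is realized exactly by BPS vortices, which minimize the energy among all non-Abelian configurations of the same charge. For $SU(N)$ the same tensions are also obtained, away from the BPS limit, with adjoint scalars only. Any primitive weight of the dual group with nonzero center charge can be the flux of the lightest vortex in its class. The proofs rest on a reduction to the Cartan subgroup which is exact at a finite symmetry breaking scale.
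\end{quote}

\section{Introduction}

In the dual superconductor picture \cite{TM}, quarks are confined by the vortices of a magnetic theory in the Higgs phase. The vortices carry the required $\mathbb Z_N$ charges if the magnetic group $SU(N)$ is broken to its center, and solutions of this kind have long been known \cite{dVS,HV}. Konishi and Spanu \cite{KS} showed, for the classical groups, that their fluxes are weights of the dual group of Goddard, Nuyts and Olive \cite{GNO}. They left open which vortices are stable and how their tensions are related. They suggested that the antisymmetric weight may be the lightest one of each $N$-ality, and argued that a vortex with $\mathbb Z_3$ flux cannot in general be BPS.

Work on the tensions has centered on the sine law $T_k\propto\sin(\pi k/N)$ \cite{DS}, which is known to receive non-universal corrections \cite{AK}, and on the Casimir law $T_k\propto k(N-k)$. First-order equations with adjoint matter go back to \cite{CLS}. Kneipp \cite{Kneipp} obtained both laws from such equations, in two vacua of a model with $G\to U(1)^r\to Z$. Oxman and Sim\~oes found a model with an exact Casimir law, and showed with Junior that the antisymmetric weight has the least energy among their BPS solutions \cite{JOS}.

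These comparisons are made among solutions with flux in a fixed Cartan subalgebra. They do not exclude lighter configurations of another form, and such configurations can exist. In a model with $SO(3)\to A_4$, Abe et al.\ \cite{Abe} recently proved that one family of BPS-like vortices is linearly stable, while a vortex of a second family is unstable.

Here the tension $T(z)$ will be the infimum of the energy over \emph{all} configurations of charge $z\in Z$, with $Z$ written additively. We say that all vortices are stable if none can split without a cost in energy, that is, if $t=T$ satisfies
\begin{equation}\label{cone}
t(0)=0,\qquad t(-z)=t(z),\qquad t(x+y)<t(x)+t(y)\quad (x,y\ne0).
\end{equation}
Let $G$ be compact, simple and simply connected, with nontrivial center. By a Higgs model we mean a classical theory with a quartic potential, a mass gap and a unique vacuum breaking $G$ to $Z$ (Sec.~\ref{sec:general}). We prove the following.

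\begin{itemize}
\item[(A)] \emph{Every $t$ obeying \eqref{cone} is the tension function of a Higgs model with group $G$, in which each $T(z)$, $z\ne0$, is attained by a solution of first-order Bogomolny equations. The minimizer is unique up to gauge transformations, translations and, if $2z=0$, a reflection.}
\item[(B)] \emph{Every primitive weight of the dual group with nonzero center charge is, in some Higgs model, the flux of a BPS vortex of least energy in its class.}
\item[(C)] \emph{For $SU(N)$, every $t$ obeying \eqref{cone} is also the tension function of a Higgs model whose scalars are all in the adjoint representation.}
\end{itemize}

Our models break the symmetry in two steps, as in \cite{dVS,Kneipp}. The idea that a heavy adjoint field protects embedded Abelian strings is familiar \cite{meta}, and the gauge we use is a smoothed form of 't~Hooft's Abelian gauge \cite{TM}. There are two new ingredients. The first is a proof that, above a finite breaking scale, no non-Abelian configuration is lighter than the best Abelian one. The second is a nearly sharp Bogomolny bound for mixtures of vortices and antivortices of different species.

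\section{General Properties of the Tensions: Exact Abelian Reduction}\label{sec:general}

We take Hermitian generators, $D_\mu=\partial_\mu-iA_\mu$ and $F=i[D_1,D_2]$. The gauge coupling is absorbed in the invariant scalar product of the Lie algebra $\mathfrak g$, which also identifies the Cartan subalgebra $\mathfrak h$ with its dual. The rank is $r$. The weights of the dual group form the lattice
\begin{equation}
\Lambda=\{\beta\in\mathfrak h:\ \alpha\cdot\beta\in\mathbb Z\ \text{for all roots }\alpha\},
\end{equation}
and the charge of $\beta$ is $[\beta]=e^{2\pi i\beta}\in Z$. A weight is primitive if it is not a multiple $k\beta'$ with $k\geq2$, $\beta'\in\Lambda$. We write $\|\cdot\|_p$ for the $L^p$ norm on the plane, omitting the index for $p=2$.

A \emph{Higgs model} has scalars $\Phi$ in a finite-dimensional representation of $G/Z$ and an invariant polynomial potential $V\ge0$ of degree four. The zero set $\cM$ of $V$ is a single orbit $G/Z$, and $V\ge c\,\dist(\Phi,\cM)^2$ for some $c>0$. A \emph{configuration} is a smooth pair $(A,\Phi)$ on $\mathbb R^2$ with finite energy
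\begin{equation}
E=\int \Big[\tfrac12|F|^2+|D\Phi|^2+V(\Phi)\Big]
\end{equation}
and with $\dist(\Phi,\cM)\to0$ at infinity. On a large circle it defines a charge $z\in\pi_1(\cM)=Z$. The tension $T(z)$ is the infimum of $E$ at fixed $z$.

Clearly $T(0)=0$, and a reflection of the plane gives $T(-z)=T(z)$. Placing two vortices far apart gives $T(x+y)\le T(x)+T(y)$ (Appendix~\ref{app:cut}). Thus the only part of \eqref{cone} that is not automatic is the strictness.

Our models are built from Abelian ones. Choose a basis $\beta_1,\dots,\beta_r$ of $\Lambda$ and let $w_1,\dots,w_r$ be the dual basis of the root lattice. Choose also constants $v_a>0$ and a positive definite quadratic form $P$ on $\mathbb R^r$. For an $\mathfrak h$-valued potential $\cA$, with $B=\curl\cA$, and complex fields $u_a$, set
\begin{equation}\label{Eab}
\Eab=\int\Big[\tfrac12|B|^2+\sum_a|Du_a|^2+P(d)\Big],\qquad d_a=v_a-|u_a|^2,
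\end{equation}
where $Du_a=(\partial-iw_a\cdot\cA)u_a$. Abelian configurations are smooth, have finite energy and satisfy $d_a\to0$ at infinity. If $u_a$ winds $n_a$ times there, the \emph{flux} is $\beta=\sum n_a\beta_a$.

To embed \eqref{Eab} in a theory with group $G$, let $q_a$ be a complex scalar in the irreducible representation that has $w_a$ as an extremal weight. The center acts trivially on it. The weight $w_a$ has multiplicity one, and we call its unit weight vector $e_a$. Fix a regular $\xi\in\mathfrak h$ such that, for each $a$, $w\cdot\xi\ne w_a\cdot\xi$ for all other weights $w$ of $q_a$. Let $\cO$ be the adjoint orbit of $\xi$.

We also need a real adjoint field $\phi$ held on $\cO$ by a quartic potential. Write the basic invariant polynomials of $\mathfrak g$ as $I_j(\phi^{\otimes k_j})$, $j=1,\dots,r$, with $I_j$ linear and invariant. Introduce $X=(X_k)$, with $X_k\in\mathfrak g^{\otimes k}$ for $1\le k\le\max k_j$ and $X_1=\phi$. With $X^0_k=\xi^{\otimes k}$, put
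\begin{equation}\label{U}
U(X)=\sum_{k\ge2}|X_k-\phi\otimes X_{k-1}|^2+\sum_j I_j(X_{k_j}-X^0_{k_j})^2+\big(|X|^2-|X^0|^2\big)^2 .
\end{equation}
The basic invariants separate orbits, and their differentials are independent at regular elements. Hence $U$ vanishes exactly on the orbit $GX^0\cong\cO$, with a transversally positive Hessian. It also grows quartically, so $U\ge c\,\dist(X,GX^0)^2$.

For $SU(N)$, adjoint fields suffice. Take traceless Hermitian matrices $X_1=\phi,X_2,\dots,X_N$, let $X^0_k$ be the traceless part of $\xi^k$, and set $Y_k=X_k+N^{-1}(\operatorname{tr}\xi^k)\mathbf 1$. Then
\begin{equation}\label{Uadj}
U(X)=\sum_{k=2}^N|Y_k-\phi\,Y_{k-1}|^2+\big(|X|^2-|X^0|^2\big)^2
\end{equation}
has the same properties, because the first sum imposes $Y_k=\phi^k$ and $\operatorname{tr}\phi^k=\operatorname{tr}\xi^k$.

The non-Abelian model is
\begin{align}
E&=\int\Big[\tfrac12|F|^2+\sum_a|Dq_a|^2+P\big((v_a-|q_a|^2)_a\big)\Big]+M^2\delta^2,\label{model}\\
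\delta^2&=\int\Big[|DX|^2+U(X)+\sum_a|(\phi-w_a\cdot\xi)\,q_a|^2\Big].\label{delta}
\end{align}
The canonically normalized scalars are $\Phi=(MX,q)$, so $M$ sets the scale of the first breaking.

This is a Higgs model in the above sense. At a zero of the potential we may rotate $X$ to $X^0$. Then $q_a$ is $\sqrt{v_a}\,e_a$ times a phase. Since the $w_a$ are a basis of the root lattice, the Cartan subgroup removes all these phases, and the remaining stabilizer is $Z$. The same steps, linearized, show that the only null directions of the Hessian are gauge rotations. Together with quartic growth this gives $V\geq c\,\dist(\Phi,\cM)^2$.

An Abelian configuration of flux $\beta$ embeds as
\begin{equation}\label{embed}
A=\cA,\qquad X=X^0,\qquad q_a=u_ae_a,
\end{equation}
with $E=\Eab$ and charge $[\beta]$. For such a configuration $\beta$ itself is gauge invariant, since two gauges with $\phi=\xi$ differ by a regular Abelian transformation. Appendix~\ref{app:red} proves the converse that we need.

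\begin{itemize}
\item[(R)] \emph{For each Abelian model \eqref{Eab} there is a finite $M_0$ such that, for all $M\ge M_0$ and $z\in Z$, the model \eqref{model} has}
\begin{equation}\label{R}
T(z)=\inf\{\Eab:\ [\beta]=z\}.
\end{equation}
\emph{Its minimizers are precisely the gauge transforms of the embedded Abelian minimizers.}
\end{itemize}
Equation \eqref{R} has no corrections in $1/M$. From now on $M$ is chosen last, with $M\ge M_0$.

\section{An Illustration: the $\mathbb Z_2$ Vortex of $SO(3)$}

For $G=SU(2)$ one may take $X=\phi$ to be a single real triplet, with $U=(|\phi|^2-|\xi|^2)^2$, and $q$ a complex triplet. Here $w$ is the positive root. With $P=\frac12|w|^2d^2$, Eq.~\eqref{Eab} is the critically coupled Abelian Higgs model, whose least energy at winding number $n$ is $2\pi v|n|$ \cite{Bog,Taubes}. The charge is $n$ modulo $2$. Therefore (R) gives
\begin{equation}\label{Z2}
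E\ge2\pi v
\end{equation}
for every $SO(3)$ configuration of nontrivial charge, with equality only for the unit Nielsen--Olesen vortex and its mirror image.

This shows how a discrete charge can be compatible with a Bogomolny bound. A real additive function on a finite group vanishes, so the bound cannot be a topological surface term of the full theory. It is instead the least of the Abelian bounds over all fluxes of the given charge. For larger groups this minimum involves winding numbers of both signs, and we turn to that problem now.

\section{Tensions and Fluxes of the Lightest Vortices}

\subsection{Bounds for vortices and antivortices}

Until Sec.~\ref{sec:adj} we take
\begin{equation}
P(d)=\tfrac12\Big|\sum_a d_aw_a\Big|^2 .
\end{equation}
Let $j_a=\operatorname{Im}(\bar u_aDu_a)$ and $J_a=2\operatorname{Im}(\overline{D_1u_a}\,D_2u_a)$. Then $|J_a|\le|Du_a|^2$, and
\begin{equation}\label{local}
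J_a+d_a\,w_a\cdot B=\curl j_a+v_a\,w_a\cdot B .
\end{equation}
Far from the origin, $j_a+v_aw_a\cdot\cA=v_a\nabla\arg u_a-d_aj_a/|u_a|^2$. The last term is integrable there, so its circulation tends to zero along a sequence of large circles. Hence
\begin{equation}\label{degree}
\int\big[J_a+d_a\,w_a\cdot B\big]=2\pi v_an_a .
\end{equation}
Using $|Du_a|^2=|(D_1+iD_2)u_a|^2+J_a$, one obtains the standard identity \cite{Bog,SY}
\begin{equation}\label{bog}
\Eab=2\pi\sum_av_an_a+\sum_a\|(D_1+iD_2)u_a\|^2+\tfrac12\Big\|B-\sum_ad_aw_a\Big\|^2 .
\end{equation}
If all $n_a\ge0$, the equations
\begin{equation}\label{bps}
(D_1+iD_2)u_a=0,\qquad B=\sum_ad_aw_a
\end{equation}
have exactly one solution, up to gauge, for each choice of the zeros of the $u_a$ (Appendix~\ref{app:bps}). The case of all $n_a\le0$ follows by reflection.

For mixed signs \eqref{bog} is too weak. To treat them, divide the species into \emph{light} ones, $i=1,\dots,m$, and \emph{heavy} ones, $l=m+1,\dots,r$, with $v_l=H\ge1$. Consider configurations with $\Eab\le E_1$. In this subsection $C$ denotes constants that depend on the basis, the $v_i$ and $E_1$, but not on $H$.

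Since $d_a=\beta_a\cdot\sum_cd_cw_c$, we have $\|d_a\|\le C$. Then \eqref{degree} gives
\begin{equation}\label{heavy}
2\pi H|n_l|\le(1+2|w_l||\beta_l|)\,\Eab ,
\end{equation}
so that all $n_l$ vanish when $H$ is large.

Next replace $u_a$ by $\tilde u_a=u_a\min(1,\sqrt{v_a}/|u_a|)$. These fields are locally Lipschitz, have the same winding numbers, and still satisfy \eqref{local} and \eqref{degree}. Moreover,
\[
|D\tilde u_a|\le|Du_a|,\quad \tilde d_a=\max(d_a,0)\le v_a,\quad
|\nabla\tilde d_a|\le2\sqrt{v_a}\,|Du_a|,\quad |\tilde\jmath_a|\le\sqrt{v_a}\,|Du_a| .
\]
Multiply \eqref{local} for a heavy field $\tilde u_l$ by a light $\tilde d_i$. The curl may be integrated by parts, as $\tilde d_i$, $\nabla\tilde d_i$ and $\tilde\jmath_l$ are square integrable. We find
\begin{equation}\label{screen}
H\Big|\int\tilde d_i\,w_l\cdot B\Big|\le v_i\big(\|Du_l\|^2+\|d_l\|\,\|w_l\cdot B\|\big)+\|\nabla\tilde d_i\|\,\|\tilde\jmath_l\|\le C\sqrt H .
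\end{equation}

Let $\hat w_a$ be the orthogonal projection of $w_a$ onto the span of $\beta_1,\dots,\beta_m$. The heavy $w_l$ span the orthogonal complement. Thus $\hat w_l=0$, and $w_i-\hat w_i$ is a combination of the $w_l$. From \eqref{degree} and \eqref{screen},
\begin{equation}\label{step}
2\pi\sum_iv_i|n_i|\le\sum_i\|Du_i\|^2+\int B\cdot\sum_i\operatorname{sgn}(n_i)\,\tilde d_i\,\hat w_i+\frac C{\sqrt H}.
\end{equation}
Let $\kappa^2\ge1$ be the ratio of the largest to the smallest eigenvalue of the Gram matrix of the unit vectors $\beta_i/|\beta_i|$, $i\le m$. The vectors $|\beta_i|\hat w_i$ are dual to these, so their Gram matrix is the inverse one and has the same ratio. As $|\tilde d_i|\le|d_i|$, it follows that pointwise
\[
\Big|\sum_i\operatorname{sgn}(n_i)\,\tilde d_i\,\hat w_i\Big|\le\kappa\Big|\sum_id_i\hat w_i\Big|\le\kappa\Big|\sum_ad_aw_a\Big| .
\]
The integrand in \eqref{step} is therefore at most $\kappa(\frac12|B|^2+P)$. \emph{For large $H$, every Abelian configuration with $\Eab\le E_1$ has $n_l=0$ for $l>m$ and obeys}
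\begin{equation}\label{mixed}
2\pi\sum_{i=1}^m v_i|n_i|\le\kappa\,\Eab+\frac C{\sqrt H}\,,
\end{equation}
\emph{whatever the signs of the $n_i$.}

\subsection{One light species: the flux is arbitrary}\label{sec:one}

Let $\beta_1$ be any primitive weight whose charge has order $\nu>1$. Complete it to a basis of $\Lambda$, and take $m=1$, $E_1=\pi v_1\nu$ and $H$ large. By \eqref{heavy}, only the fluxes $n_1\beta_1$ occur at energies up to $E_1$. Their least energy is $2\pi v_1|n_1|$ by \eqref{bog}. Then (R) gives
\begin{equation}\label{free}
T(k[\beta_1])=2\pi v_1\min(k,\nu-k),\qquad 0\le k\le\nu .
\end{equation}
For $0<k<\nu/2$ the minimizers are exactly the solutions of \eqref{bps} with flux $k\beta_1$. Up to gauge they are labelled by $k$ unordered points of the plane. For $k=\nu/2$ one has these and their mirror images. The case $k=1$ proves (B).

For $SU(N)$, take the $\beta_a$ to be the fundamental weights $\omega_a$ of the dual group. The $w_a$ are then the simple roots, and with \eqref{Uadj} all scalars are adjoint. In this model every $N$-ality has BPS minimizers, with $T_k=T_1\min(k,N-k)$.

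For $2\le k\le N/2$, the weights of the antisymmetric representation are not multiples of $\omega_1$. By \eqref{heavy}, Abelian vortices with these fluxes have energy at least of order $H$. The lightest flux is $k\omega_1$, the highest weight of the \emph{symmetric} representation.

\subsection{$SU(N)$: all stable spectra}\label{sec:sun}

Let $t$ obey \eqref{cone}. Taking $y=-x$ shows that $t(z)>0$ for $z\ne0$. For $N=2$, Sec.~\ref{sec:one} already proves (A). For $N\ge3$ we use one light species for each pair $\pm z$, so that $m=\lfloor N/2\rfloor<r$.

The bound \eqref{mixed} is nearly sharp if the light fluxes are nearly orthogonal. We arrange this by adapting the lifting construction of Sloane, Vaishampayan and Costa \cite{SVC} so that it preserves the charges.

Write $\omega_0$ for the unused fundamental weight $\omega_{N-1}$. The scalar products of the $\omega_a$ are rational up to a common factor. Applying the Gram--Schmidt process and clearing denominators therefore gives mutually orthogonal nonzero vectors
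\[
\gamma_i\in\mathbb Z\omega_0+\dots+\mathbb Z\omega_{i-1},\qquad i=1,\dots,m .
\]
For a positive integer $L$ set
\begin{equation}\label{lift}
\beta_i=\omega_i+L\,|Z|\,\gamma_i\quad(i\le m),\qquad\beta_l=\omega_l\quad(l>m).
\end{equation}
For $SU(4)$, for example, $\beta_1=\omega_1+4L\omega_3$ and $\beta_2=\omega_2+4L(3\omega_1-\omega_3)$. In the order $\omega_0,\omega_1,\dots$ the change of basis is triangular with unit diagonal, so the $\beta_a$ are a basis of $\Lambda$. The charges $z_i=[\beta_i]=[\omega_i]$ do not depend on $L$. Finally $\beta_i/|\beta_i|\to\gamma_i/|\gamma_i|$, and hence $\kappa\to1$, as $L\to\infty$.

Now choose the parameters. Put
\begin{equation}
2\pi v_i=t(z_i),\qquad E_1=\max t,\qquad \Gamma=\min_{x,y\ne0}\big[t(x)+t(y)-t(x+y)\big]>0 .
\end{equation}
First fix $L$ so that $(\kappa-1)E_1<\Gamma/2$. Then fix $H$ so large that \eqref{mixed} applies with $C/\sqrt H<\Gamma/2$.

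Consider an Abelian configuration of charge $z\ne0$ with $\Eab\le t(z)$. It has $n_l=0$, so $z=\sum n_iz_i$, and \eqref{mixed} gives
\begin{equation}\label{word}
\sum_i|n_i|\,t(z_i)<t(z)+\Gamma .
\end{equation}
Suppose that $\sum|n_i|\ge2$. Then $z$ is written as a sum of at least two nonzero charges $\pm z_i$. Merging two of them lowers the sum of the values of $t$ by at least $\Gamma$, and merging the others does not raise it. The left side of \eqref{word} would thus be at least $t(z)+\Gamma$, a contradiction.

Hence the flux is $\pm\beta_i$, with $\pm z_i=z$. This determines $i$, and it determines the sign unless $2z=0$. By \eqref{bog} or its mirror image, $\Eab\ge2\pi v_i=t(z)$. Equality holds exactly for the solutions of the first-order equations with a single zero. These exist, and are unique up to gauge transformations and translations. By (R), \emph{the non-Abelian model has $T=t$, and these vortices are its only minimizers of nonzero charge.}

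\subsection{$SO(2N)$, $SO(2N+1)$, $USp(2N)$, $E_6$ and $E_7$}

For $Spin(2N+1)$, $USp(2N)$ and $E_7$ the center is $\mathbb Z_2$, and for $E_6$ it is $\mathbb Z_3$. There is only one independent tension. Statement (A) follows from Sec.~\ref{sec:one}, with $\beta_1$ any fundamental weight of the dual group with nonzero charge.

For $Spin(2N)$, $N\ge4$, the center is $\mathbb Z_4$ if $N$ is odd and $\mathbb Z_2\times\mathbb Z_2$ if $N$ is even. In the first case the pairs $\pm z\neq0$ are represented by the vector weight and one spinor weight, so $m=2$. In the second they are represented by the vector and both spinor weights, so $m=3$. Call these weights $\omega_1,\dots,\omega_m$. Since $m<r=N$, another fundamental weight is available as $\omega_0$, and Sec.~\ref{sec:sun} applies without change. This completes the proof of (A).

\subsection{$SU(N)$ with adjoint scalars only}\label{sec:adj}

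The basis \eqref{lift} requires large representations. To prove (C) we return to $\beta_a=\omega_a$ and to \eqref{Uadj}, and pass to the type II regime. Take $P=\sum d_a^2/(2\epsilon^2v_a)$ and write $u_a=\sqrt{v_a}\,y_a$, so that
\begin{equation}\label{typeII}
\Eab=\tfrac12\|B\|^2+\sum_av_a\int\Big[|Dy_a|^2+\frac{(1-|y_a|^2)^2}{2\epsilon^2}\Big].
\end{equation}
The $N$-ality is $\sum a\,n_a$ modulo $N$. Set $2\pi v_a=s_a$, with $s_{N-a}=s_a$. Let $s=(s_1,\dots,s_m)$, $m=\lfloor N/2\rfloor$, range over a closed cube $Q$ centered at $t$, small enough for \eqref{cone} to hold throughout. Define
\[
\tau_k(s)=\frac{\inf\{\Eab:\ N\text{-ality }k\}}{\log(1/\epsilon)},\qquad k=1,\dots,m .
\]

For an upper bound, use polar coordinates $(\rho,\theta)$ and a smooth function $\chi$ with values in $[0,1]$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. The fields $y_k=\chi(\rho/\epsilon)e^{i\theta}$, $y_a=1$ for $a\ne k$, and $\cA=\omega_k\,\chi(\rho)\,d\theta$ have energy at most $s_k\log(1/\epsilon)+C$.

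For the lower bound we use the vortex ball estimate \cite[Theorem~4.1]{SS} in the following form. Let $y$ be a field of unit charge and winding number $n$ in a $U(1)$ magnetic field $b$, with $|y|\to1$ at infinity, and let
\[
\mathcal E=\int\Big[|Dy|^2+b^2+\frac{(1-|y|^2)^2}{2\epsilon^2}\Big].
\]
For each $K$ there is a constant $C_K$ such that, for all sufficiently small $\epsilon$,
\begin{equation}\label{ball}
\mathcal E\le K\log(1/\epsilon)\quad\Longrightarrow\quad\mathcal E\ge2\pi|n|\log(1/\epsilon)-C_K .
\end{equation}
Indeed, on a large disc the theorem covers the zeros of $y$ by balls of total radius $1/2$. For $n\neq0$ it gives $\mathcal E\ge2\pi\mathcal D\,[\log(1/(2\mathcal D\epsilon))-C]$, where the sum $\mathcal D$ of the absolute degrees obeys $|n|\le\mathcal D\le CK$ and $C$ is universal.

Uniformly on $Q$ we have $\frac12|B|^2\ge c\sum v_a(w_a\cdot B)^2$. A change of the unit of length absorbs $c$ and multiplies $\epsilon$ by a constant. We may thus apply \eqref{ball} to each species, in any configuration of $N$-ality $k$ whose energy is below the upper bound. This gives
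\[
\Eab\ge\sum_as_a|n_a|\log(1/\epsilon)-C\ge s_k\log(1/\epsilon)-C,
\]
where the second step uses the subadditivity of $s$. Hence $\tau(s)\to s$ uniformly on $Q$ as $\epsilon\to0$.

By \eqref{typeII}, each $\tau_k$ is an infimum of affine functions of $s$. It is concave and finite on the open positive orthant, and therefore continuous. For a fixed small $\epsilon$, the continuous map $s\mapsto t+s-\tau(s)$ sends $Q$ into itself. Brouwer's theorem gives an $s$ with $\tau(s)=t$ exactly.

By (R), the corresponding adjoint model has $T=t\log(1/\epsilon)$. Dividing the Lagrangian by $\log(1/\epsilon)$ only rescales the couplings and fields, and gives $T=t$. This proves (C).

\section{Consequences for Dual Models of Confinement}

Renormalizability, the breaking $G\to Z$ and the stability of all strings impose no relation on the classical tensions other than \eqref{cone}. Requiring the strings to be BPS adds no condition. For $SU(N)$, requiring instead that the scalars be adjoint adds none either. Without the assumption of stability, the closure of the set of tension functions is the whole cone of symmetric subadditive functions with $t(0)=0$.

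For example, the possible values of $T_2/T_1$ for stable strings fill the interval $(0,2)$ for $SU(4)$ and the interval $(\frac12,2)$ for $SU(5)$. The sine and Casimir laws both obey \eqref{cone}, so both are realized by absolute minima. Since every other stable law is realized too, tension ratios can test a particular dual Lagrangian but cannot test the non-Abelian Higgs mechanism as such. By (B), that mechanism does not select the antisymmetric representation either.

These results are classical, and the potentials are chosen for the purpose. The word BPS refers to first-order equations and a saturated energy bound, and no supersymmetry is implied. In (C) the infimum of the energy is found exactly, but we have not shown that it is attained. Finally, \eqref{free} realizes some boundary points of the cone, at which a string is only marginally bound. We do not know whether every boundary point with positive tensions occurs.

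\appendix

\section{Solutions of the first-order equations}\label{app:bps}

Existence and uniqueness for systems of the type \eqref{bps} are known \cite{Taubes,SY}. We include a short version of the variational proof.

By the first equation, $u_a$ is locally a holomorphic function times a smooth nonvanishing factor. It therefore has $n_a$ zeros $x_{ak}$, counted with multiplicity. Put $h_a=\log(|u_a|^2/v_a)$. Away from the zeros the first equation determines $w_a\cdot\cA$ and gives $w_a\cdot B=-\frac12\Delta h_a$. With the positive matrix $\mathsf K_{ac}=w_a\cdot w_c$, the system becomes
\begin{equation}\label{taubes}
\Delta h_a=2\sum_c\mathsf K_{ac}v_c(e^{h_c}-1)+4\pi\sum_k\delta_{x_{ak}} .
\end{equation}
Choose compactly supported $h^0_a$ with $\Delta h^0_a=4\pi\sum_k\delta_{x_{ak}}-g_a$ and $g_a$ smooth. Set $h=h^0+f$ and $\Psi(s)=e^s-1-s\ge c\min(s^2,|s|)$. Then \eqref{taubes} is the Euler--Lagrange equation of
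\begin{equation}
S(f)=\int\Big[\tfrac12\,\partial_\mu f\cdot\mathsf K^{-1}\partial_\mu f+2\sum_av_a\Psi(h^0_a+f_a)+f\cdot\mathsf K^{-1}g\Big].
\end{equation}
This functional is strictly convex. By the Moser--Trudinger inequality it is finite and differentiable on the Sobolev space $W^{1,2}$.

To see that it is coercive, let $g_\lambda(x)=\lambda^2g(\lambda x)$. The function $g-g_\lambda$ has compact support and zero integral, so it is the divergence of an $L^2$ field. Also $\|g_\lambda\|+\|g_\lambda\|_\infty\to0$ as $\lambda\to0$. Fix a small $\lambda$ and treat the regions $|h_a|\le1$ and $|h_a|>1$ separately. This gives
\[
\Big|\int f\cdot\mathsf K^{-1}g\Big|\le C(1+\|\nabla f\|)+\sum_av_a\int\Psi(h_a).
\]
A bound on $S$ thus bounds $\|\nabla f\|$ and $\int\min(|f|^2,|f|)$. It also bounds $\|f\|$, by the inequality $\|\zeta\|^2\le C\,|\{\zeta\ne0\}|\,\|\nabla\zeta\|^2$ applied to $\zeta=\max(|f|-1,0)$.

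Hence $S$ has a unique critical point. By elliptic regularity it is smooth and lies in $W^{2,2}$, so it tends to zero at infinity. The fields
\[
u_a=\sqrt{v_a}\,\exp\Big(\tfrac12h_a+i\sum_k\arg(x-x_{ak})\Big),
\]
with the corresponding $\cA$, are smooth and solve \eqref{bps}. Their energy is finite, since $d_a\in L^2$ and $|Du_a|^2=\frac12|u_a|^2|\nabla h_a|^2$. Conversely, these two relations show that any configuration solving \eqref{bps} with the given zeros has $f\in W^{1,2}$. It therefore has the same $|u_a|$, and differs from our solution by a gauge transformation.

\section{Construction of the Abelian gauge and proof of (R)}\label{app:red}

Fix $E_0$ larger than the right side of \eqref{R} for every $z$, and consider configurations of \eqref{model} with $E\le E_0$. They satisfy $\delta^2\le E_0/M^2$, so $\delta$ is uniformly small for large $M$. Constants $C$ may depend on $E_0$ and on the data of the model, but not on $M$ or on the configuration.

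\paragraph{An elliptic estimate.} Let $\psi$ be a smooth adjoint field such that $D\psi$, $D^2\psi=D_\mu D_\mu\psi$ and $[F,\psi]$ are in $L^2$. We claim that
\begin{equation}\label{L4}
\|D\psi\|_4^2\le C\,\|D\psi\|\,\big(\|D^2\psi\|+\|[F,\psi]\|+\|D\psi\|\big).
\end{equation}
For a compactly supported complex adjoint field $Y$, the Kato and Ladyzhenskaya inequalities give $\|Y\|_4^2\le C\|Y\|\,\|DY\|$. Integration by parts gives
\[
\|DY\|^2\le\|(D_1-iD_2)Y\|^2+C\|F\|\,\|Y\|_4^2 .
\]
Since $\|F\|^2\le2E_0$, the two combine to $\|Y\|_4^2\le C\|Y\|\big(\|(D_1-iD_2)Y\|+\|Y\|\big)$. Now take $Y=(D_1+iD_2)\psi$, for which $|Y|=|D\psi|$ and $(D_1-iD_2)Y=D^2\psi+[F,\psi]$. Multiplying $Y$ by cutoffs of increasing radius and passing to the limit proves \eqref{L4}.

\paragraph{Two preliminary reductions.} It suffices to consider configurations with $D\phi\in L^4$; no bound on this norm will be used. For the value of the infimum, this follows from Appendix~\ref{app:cut}. A minimizer has the property automatically. Its scalars are bounded and solve the field equations, and on bounded sets $|\nabla V|^2$ is at most a constant times $V$. Thus $D^2\phi\in L^2$, and \eqref{L4} applies.

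We may also assume $|q|\le C$, where $|q|^2=\sum|q_a|^2$. Indeed, as $P$ is positive definite, there is an $R$ with $R^2>\sum v_a$ such that the term $P$ in \eqref{model} increases strictly along rays for $|q|\ge R$. Choose a smooth function $\sigma$ with $0\le\sigma'\le1$, with $\sigma(s)=s$ for $s\le R$, and with $\sigma(s)<\min(s,R+1)$ for $s>R$. The map $q\mapsto q\,\sigma(|q|)/|q|$ is equivariant and $1$-Lipschitz. It preserves the charge and raises no term of the energy. If it changes $q$ at all, it lowers the energy strictly.

\paragraph{Smoothing the adjoint field.} In two dimensions a small $\delta$ does not force $\phi$ to be near $\cO$ at every point, so $\phi$ need not define a regular Abelian gauge. We therefore smooth it first.

Let $f$ minimize $\|D(\phi+f)\|^2+\|f\|^2$ over the Hilbert space of adjoint fields with $f,Df\in L^2$, and put $\psi=\phi+f$. Then $D^2\psi=f$, so $\psi$ is smooth. Comparison with $f=0$ gives
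\begin{equation}
\|D\psi\|^2+\|f\|^2\le\delta^2 .
\end{equation}
Since $\dist(\phi,\cO)^2\le CU(X)$, the function $s=\dist(\psi,\cO)$ obeys $\|s\|\le C\delta$. Kato's inequality $\Delta|\psi|\ge-|f|$ and the local maximum estimate bound $|\psi(x)|$ by the $L^2$ norms of $\psi$ and $f$ on the unit disc around $x$. As $|\psi|\le|\xi|+s$, we get $\|\psi\|_\infty\le C$.

Now \eqref{L4} gives $\|D\psi\|_4^2\le C\delta$. Since $|\nabla s|\le|D\psi|$, the Gagliardo--Nirenberg inequality yields
\begin{equation}
\|s\|_\infty\le C\,\|s\|^{1/3}\,\|\nabla s\|_4^{2/3}\le C\delta^{2/3}.
\end{equation}
For large $M$, the point $\hat\phi$ of $\cO$ nearest to $\psi$ is therefore defined and smooth on the whole plane. The projection is equivariant, so
\[
|D\hat\phi|\le C|D\psi|,\qquad\|\hat\phi-\phi\|\le C\delta .
\]
The function $|\hat\phi-\phi|$ lies in $L^2$ and has gradient in $L^4$. Hence it tends to zero at infinity.

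\paragraph{The Abelian gauge.} The plane is contractible, so a smooth gauge transformation makes $\hat\phi=\xi$ everywhere. Then $\psi$ takes values in $\mathfrak h$, the normal space of $\cO$ at $\xi$. Decompose
\[
A=\cA+W,\qquad q_a=u_ae_a+p_a,
\]
with $\cA\in\mathfrak h$, $W\perp\mathfrak h$ and $p_a\perp e_a$. Let $\perp$ denote components orthogonal to $\mathfrak h$ or to $e_a$, and put
\[
\eta^2=\tfrac12\|F_\perp\|^2+\sum_a\|(Dq_a)_\perp\|^2\le E_0 .
\]

Since $\xi$ is regular and $D\hat\phi=-i[W,\xi]$, we have $|W|\le C|D\psi|$. Moreover $[F,\psi]=[F_\perp,\psi]$, so a second use of \eqref{L4} gives the sharper estimate
\begin{equation}\label{W}
\|W\|\le C\delta,\qquad\|W\|_4^2\le C\delta(\delta+\eta).
\end{equation}
By the choice of $\xi$ and the bound on $q$,
\[
|p_a|\le C\,|(\xi-w_a\cdot\xi)q_a|\le C\,|(\phi-w_a\cdot\xi)q_a|+C\,|\phi-\xi| .
\]
Also $(Dq_a)_\perp=(\partial-i\cA)p_a-i(Wq_a)_\perp$, so Kato's inequality gives $\|\nabla|p_a|\|\le\eta+C\delta$. With Ladyzhenskaya's inequality,
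\begin{equation}\label{p}
\|p_a\|\le C\delta,\qquad\|p_a\|_4^2\le C\delta(\delta+\eta).
\end{equation}

At infinity $\phi\to\xi$. Hence $X\to X^0$, $p_a\to0$ and $|u_a|^2\to v_a$. On a large circle $\Phi$ is thus close to the embedding \eqref{embed} of $(\cA,u)$, and the two have the same charge.

\paragraph{Comparison of the energies.} The Abelian field strength and covariant derivatives are
\[
B=F_{\mathfrak h}+i[W_1,W_2]_{\mathfrak h},\qquad Du_a=\langle e_a,Dq_a\rangle+i\langle e_a,Wp_a\rangle,
\]
where we used $\langle e_a,We_a\rangle=0$. In each formula the first term has $L^2$ norm at most $\sqrt{2E_0}$. By \eqref{W} and \eqref{p}, the second has $L^2$ norm at most $C\delta(\delta+\eta)$. Replacing $|q_a|^2$ by $|u_a|^2$ changes $P$ by at most $C\sum|p_a|^2$, whose integral is at most $C\delta^2$. The contributions $\eta^2$ and $M^2\delta^2$ to $E$ are absent from $\Eab$. Therefore, for a constant $C_1$ independent of $M$,
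\begin{equation}\label{compare}
\Eab\le E-\eta^2-M^2\delta^2+C_1\delta(\delta+\eta)\le E-\big(M^2-C_1-\tfrac14C_1^2\big)\delta^2 .
\end{equation}
For large $M$ this gives $\Eab\le E-\delta^2$. Together with the embedding \eqref{embed}, it proves \eqref{R}.

If the configuration is a minimizer, the truncation of $q$ left it unchanged, and \eqref{compare} forces $\delta=0$. Then $\phi=\hat\phi=\xi$, $X=X^0$, $W=0$ and $p_a=0$. The configuration has the form \eqref{embed}, which completes the proof of (R).

\section{Cutting off a vortex at large distance}\label{app:cut}

Take a configuration of any Higgs model, and fix $\Phi_0\in\cM$. Outside a large disc we can write $\Phi=g(\Phi_0+\zeta)$, where $g$ is a smooth map to $G/Z$ and $\zeta$ is small and normal to $\cM$ at $\Phi_0$. Use $g$ as a gauge in this region. There $\partial\zeta$ is normal to $\cM$, while $iA\Phi_0$ is tangent and has size comparable to $|A|$. The energy density is therefore at least $c(|A|^2+|\nabla\zeta|^2+|\zeta|^2)$.

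Since the energy is finite, there are large circles $\rho=\rho_0$ on which the line integral of the density is arbitrarily small. Outside such a circle replace the fields by
\[
\zeta=\chi_0(\rho-\rho_0)\,\zeta(\rho_0,\theta),\qquad A=\chi_0(\rho-\rho_0)\,A_\theta(\rho_0,\theta)\,d\theta ,
\]
where $\chi_0$ decreases smoothly from $1$ to $0$ on $[0,1]$. As $A$ has a single component, $F$ contains no commutator. The new exterior energy is thus at most a constant times the line integral.

Near the circle the new scalars are Lipschitz. The new $A$ is bounded and has a continuous tangential component, so its curl is bounded. Mollifying there changes the energy arbitrarily little. Undoing $g$, we find that $T(z)$ may be computed with configurations whose energy density vanishes outside a disc.

Such a configuration can be gauge transformed to $A=0$, $\Phi=\Phi_0$ outside a half-strip containing the disc. Two of them can then be placed in disjoint half-strips. Their energies add and so do their charges, which gives $T(x+y)\le T(x)+T(y)$.

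\end{document}
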